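\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand\R{\mathbb{R}}
\newcommand\dx{\,{\rm d}x}
\newcommand\ddt{\frac{\rm d}{{\rm d}t}}
\newcommand\e{{\rm e}}
\newcommand\Tm{T_{\rm max}}
\allowdisplaybreaks

\begin{document}

\title{Global existence and finite time blow-up\\
in the Murray--Oster model of morphogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether solutions of the Murray--Oster mechanochemical model with local cell traction exist for all times, and we show that in general they do not. The traction is $f(n)g(\rho)$, where $n$ and $\rho$ are the densities of cells and of extracellular matrix. It generalizes the classical law $\tau n\rho/(1+\lambda n^2)$. In one dimension, all solutions are global if $f$ is bounded and $\int^\infty\frac{{\rm d}\xi}{\xi g(\xi)}=\infty$. If this integral converges and haptotaxis is absent, every sufficiently high peak of matrix density blows up in finite time, at a rate which we determine, while the cell density stays bounded. This covers the classical law for all $\tau>0$ and $\lambda\ge0$. With haptotaxis and $\lambda=0$, we prove blow-up for all data of sufficiently negative energy. For proliferating cells in an untethered matrix, the same energy condition excludes global classical solutions in bounded domains of any dimension.
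\end{abstract}

\section{Introduction}

Mesenchymal cells pull on the extracellular matrix in which they move, and the deformed matrix carries the cells with it. Murray, Oster and Harris \cite{MOH83,MO84,OMH83} proposed this feedback as a mechanism of pattern formation in embryos. It has become the standard mechanical alternative to Turing's theory \cite[Chapter 6]{Murray}, and it underlies models of wound contraction \cite{TM92} and of vasculogenesis \cite{MLVM96}. Let $n$ be the cell density, $\rho$ the matrix density and $u$ the matrix displacement. In a smoothly bounded domain $\Omega\subset\R^d$, the model with local traction reads
\begin{equation}\label{eq:multi}
\begin{cases}
n_t=\nabla\cdot(D\nabla n-\alpha n\nabla\rho-nu_t)+rn(1-n),&x\in\Omega,\ t>0,\\
\rho_t+\nabla\cdot(\rho u_t)=0,&x\in\Omega,\ t>0,\\
\nabla\cdot\big(\mu_1e(u_t)+E_1e(u)\big)+\nabla\big(\mu_2\nabla\cdot u_t+E_2\nabla\cdot u+P\big)=s\rho u,&x\in\Omega,\ t>0,\\
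(D\nabla n-\alpha n\nabla\rho)\cdot\nu=0,\quad u=0,&x\in\partial\Omega,\ t>0.
\end{cases}
\end{equation}
Here $e(u)=\frac12(\nabla u+\nabla u^{\top})$, $D,\mu_1>0$ and $\alpha,r,s,\mu_2,E_1,E_2\ge0$. The constants $\alpha$, $r$ and $s$ measure haptotaxis, proliferation and the tethering of the matrix to a substrate. The classical traction is
\begin{equation}\label{eq:classical}
P=\frac{\tau n\rho}{1+\lambda n^2},\qquad \tau>0,\ \lambda\ge0,
\end{equation}
where $\lambda$ accounts for contact inhibition. A frequent variant adds long-range traction by replacing $\rho$ in \eqref{eq:classical} with $\rho+\beta\Delta\rho$. We consider $\beta=0$ throughout.

These models have been studied through dispersion relations \cite{MO84,Murray}, weakly nonlinear expansions \cite{MM88} and simulations \cite{PMMHO86}. More recently, Villa et al.\ \cite{VCGL21} compared several constitutive laws by linear analysis and numerics, and named nonlinear analysis as a direction for further work. Xie and Zheng \cite{XZ10} studied existence and breakdown for a different viscoelastic model, which describes a growing capillary. To our knowledge, it has remained undecided whether solutions of \eqref{eq:multi}--\eqref{eq:classical} exist for all times. Cell diffusion, logistic growth, contact inhibition, viscosity, elasticity and tethering all oppose aggregation, and the question is whether together they prevent a collapse.

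The main purpose of this paper is to show that they do not, and to find the exact growth condition on the traction which does. We first consider the one-dimensional problem on $I=(0,L)$:
\begin{equation}\label{eq:main}
\begin{cases}
n_t=(Dn_x-\alpha n\rho_x-nu_t)_x+rn(1-n),&x\in I,\ t>0,\\
\rho_t+(\rho u_t)_x=0,&x\in I,\ t>0,\\
\big(\eta u_{xt}+Eu_x+f(n)g(\rho)\big)_x=s\rho u,&x\in I,\ t>0,\\
Dn_x-\alpha n\rho_x=0,\quad u=0,&x\in\{0,L\},\ t>0,\\
(n,\rho,u)(x,0)=(n_0,\rho_0,u_0)(x),&x\in I,
\end{cases}
\end{equation}
where $\eta=\mu_1+\mu_2>0$ and $E=E_1+E_2\ge0$. We always assume that
\begin{equation}\label{eq:H}
\begin{cases}
f,g\in C^2([0,\infty)),\quad f,g>0\ \text{on }(0,\infty),\quad g'\ge0,\\
f(\xi)+g(\xi)\le C_0(1+\xi)\quad\text{for all }\xi\ge0
\end{cases}
\end{equation}
with some $C_0>0$, and that
\begin{equation}\label{eq:data}
n_0,\rho_0\in H^1(I),\quad n_0,\rho_0>0\ \text{on }\bar I,\quad u_0\in H^2(I)\cap H^1_0(I).
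\end{equation}
The law \eqref{eq:classical} corresponds to $f(n)=\tau n/(1+\lambda n^2)$ and $g(\rho)=\rho$. We write
\[
v:=u_t,\qquad P:=f(n)g(\rho),\qquad \kappa:=\alpha/D,\qquad z:=n\e^{-\kappa\rho}.
\]
A \emph{solution} of \eqref{eq:main} on $[0,T)$ is a triple with $n,\rho>0$ and
\begin{gather*}
n\in C([0,T);H^1),\quad \rho\in C([0,T);H^1)\cap C^1([0,T);L^2),\quad u\in C^1([0,T);H^2\cap H^1_0),\\
z\in L^2_{\rm loc}([0,T);H^2)\cap H^1_{\rm loc}([0,T);L^2),
\end{gather*}
which satisfies \eqref{eq:main} almost everywhere. This makes sense because $Dn_x-\alpha n\rho_x=D\e^{\kappa\rho}z_x$. Positive solutions which are smooth on $\bar I\times[0,T)$ belong to this class. We begin with the local theory, which is proved in Section 2.

\begin{lemma}\label{l:local}
For all data satisfying \eqref{eq:data}, problem \eqref{eq:main} has a unique solution on a maximal interval $[0,\Tm)$, where $\Tm\in(0,\infty]$. If $\Tm<\infty$, then
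\[
\limsup_{t\to\Tm}\|\rho(\cdot,t)\|_{L^\infty(I)}=\infty.
\]
\end{lemma}

Our first two theorems show that global existence is governed by the function
\[
\Gamma(\xi):=\int_\xi^\infty\frac{{\rm d}\zeta}{\zeta g(\zeta)},\qquad \xi>0.
\]

\begin{theorem}\label{t:global}
Let $\alpha\ge0$. Suppose that $f$ is bounded and $\Gamma(1)=\infty$. Then $\Tm=\infty$ for all data satisfying \eqref{eq:data}.
\end{theorem}

\begin{theorem}\label{t:blow}
Let $\alpha=0$ and $\Gamma(1)<\infty$. For every $M\ge1$ there are $K,c,C>0$ with the following property. If the data satisfy \eqref{eq:data},
\begin{equation}\label{eq:M}
\frac1M\le n_0\le M,\qquad \int_I\rho_0\dx\le M,\qquad \|u_0'\|_{L^\infty(I)}\le M,
\end{equation}
and $\|\rho_0\|_{L^\infty(I)}\ge K$, then $\Tm<\infty$. Moreover, $\frac1{2M}\le n\le2M$ and $|u_t|\le C$ on $\bar I\times[0,\Tm)$, and
\begin{equation}\label{eq:rate}
c(\Tm-t)\le\Gamma\big(\|\rho(\cdot,t)\|_{L^\infty(I)}\big)\le C(\Tm-t),\qquad\forall\,t\in[0,\Tm).
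\end{equation}
\end{theorem}

Thus, for $\alpha=0$ and bounded $f$, all solutions are global if and only if $\Gamma(1)=\infty$. For example, $g(\rho)=\ln^k(2+\rho)$ gives global existence when $0\le k\le1$ and admits blow-up when $k>1$. For the classical law \eqref{eq:classical}, blow-up occurs for every value of $D,r,\eta,E,s,\tau$ and $\lambda$, and $\|\rho(\cdot,t)\|_{L^\infty(I)}$ is comparable to $(\Tm-t)^{-1}$.

Near the homogeneous state $(1,1,0)$, a sufficient height of the peak can be given explicitly. Put
\[
q:=\frac{E}{f(1)},\qquad A_*:=\begin{cases}1,&q\le1,\\ q\,\e^{\frac1q-1},&q>1.\end{cases}
\]

\begin{theorem}\label{t:small}
Let $\alpha=0$ and $g(\rho)=\rho$. For every $A>A_*$ there is $\delta>0$ such that $\Tm<\infty$ whenever $n_0\equiv1$, $u_0\equiv0$, and $\rho_0\in H^1(I)$ is positive and symmetric about $L/2$, with
\[
\rho_0(L/2)\ge A,\qquad \|\rho_0-1\|_{L^1(I)}\le\delta.
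\]
\end{theorem}

In particular, if $\tau\ge(1+\lambda)E$ in \eqref{eq:classical}, then smooth perturbations of $(1,1,0)$ which are arbitrarily small in $L^\infty$ can blow up. Every solution of \eqref{eq:main} also gives a solution of the $d$-dimensional equations in $I\times\mathbb{T}^{d-1}$, with displacement $(u,0,\dots,0)$. Hence Theorems \ref{t:blow} and \ref{t:small} yield blow-up on such cylinders in every dimension.

Finally, we include haptotaxis for the traction $P=\tau n\rho$. Here the argument works in general domains. Let
\[
\mathcal F(n,\rho,u):=\int_\Omega n\ln n\dx-\kappa\int_\Omega n\rho\dx+\int_\Omega|\nabla u|^2\dx.
\]
For $d=1$ we take $\Omega=I$ and use the above notion of solution. For $d\ge2$, a solution of \eqref{eq:multi} on $[0,T)$ means a classical one, with $n,\rho>0$ and $n,\rho,u,u_t\in C^2(\bar\Omega\times[0,T))$.

\begin{theorem}\label{t:hapto}
Let $\alpha>0$ and $P=\tau n\rho$ with $\tau>0$. Suppose that either $d=1$, or $d\ge2$, $r>0$ and $s=0$. For every $M>0$ there are $K,C>0$ such that every solution on $[0,T)$ whose data satisfy
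\[
\int_\Omega n_0\dx\le M,\qquad\int_\Omega\rho_0\dx\le M,\qquad \mathcal F(n_0,\rho_0,u_0)\le-K
\]
has $T\le C|\mathcal F(n_0,\rho_0,u_0)|^{-2}$. Moreover, for $1\le p<2$, arbitrary data can be made to satisfy these conditions for some $M$ by adding to $n_0$ and $\rho_0$ a smooth nonnegative function of arbitrarily small $L^p$ norm.
\end{theorem}

For $d=1$, Lemma \ref{l:local} shows that it is again $\rho$ which becomes unbounded. For $d\ge2$, Theorem \ref{t:hapto} is a nonexistence statement, as we do not develop a local theory there. We do not decide the case in which $\alpha$ and $\lambda$ are both positive in \eqref{eq:multi}--\eqref{eq:classical}, nor the case $\beta>0$.

The proofs use several tools from other equations. The total stress plays the role of the effective viscous flux of compressible flow \cite{Lions98}. The substitution $z=n\e^{-\kappa\rho}$ is standard for taxis towards a non-diffusing signal \cite{FT02}. In Theorem \ref{t:blow} we confine one factor of the nonlinearity between two positive constants, on a time interval which does not depend on how concentrated the data are. This device is due to Tao and Winkler \cite{TW21} for a virus infection model, and J.~Wang and M.~Wang \cite{WW25} used it for a quasilinear version of that model. In Theorem \ref{t:hapto} we bound the dissipation from below by a superlinear power of the energy, as Winkler \cite{Win13} did for the Keller--Segel system.

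The rest of the paper is arranged as follows. Section 2 contains the basic estimates and the proof of Lemma \ref{l:local}. Theorems \ref{t:global}--\ref{t:small} are proved in Section 3, and Theorem \ref{t:hapto} in Section 4. We write $\|\cdot\|_p$ for the $L^p$ norm in space and $\bar h$ for the spatial mean of $h$. All constants may depend on the domain, the coefficients, $f$ and $g$.

\section{Preliminaries}

We first solve the force balance for the velocity. Given $P,\rho\in H^1(I)$ and $u\in H^2\cap H^1_0$, there is a unique $v=\mathcal V(P,\rho,u)\in H^2\cap H^1_0$ for which the total stress
\begin{equation}\label{eq:sigma}
\sigma:=\eta v_x+Eu_x+P
\end{equation}
satisfies $\sigma_x=s\rho u$. Since $u$ and $v$ vanish at both ends, $\bar\sigma=\bar P$. Therefore
\begin{equation}\label{eq:sigmab}
\|\sigma-\bar P\|_\infty\le s\|\rho u\|_1\le s\|\rho\|_1\|u_x\|_1.
\end{equation}

\begin{lemma}\label{l:basic}
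Let $(n,\rho,u)$ be a solution of \eqref{eq:main} on $[0,T)$. Then
\begin{equation}\label{eq:mass}
\|\rho(t)\|_1=\|\rho_0\|_1,\qquad \|n(t)\|_1\le\max\{\|n_0\|_1,L\},\qquad\forall\,t\in[0,T).
\end{equation}
Let $k:=(E+sL\|\rho_0\|_1)/\eta$. For all $p\in[1,\infty]$, $b\in\R$ and $t\in[0,T)$,
\begin{align}
\|v_x(t)\|_p&\le k\|u_x(t)\|_p+\frac2\eta\|P(t)-b\|_p,\label{eq:vx}\\
\|u_x(t)\|_p&\le\e^{kt}\Big(\|u_0'\|_p+\frac2\eta\int_0^t\|P(t')-b\|_p\,{\rm d}t'\Big).\label{eq:ux}
\end{align}
\end{lemma}

\begin{proof}
Integrating the first two equations shows that $\|\rho\|_1$ is constant and that $y=\|n\|_1$ satisfies $y'\le ry(1-y/L)$. This gives \eqref{eq:mass}. Next,
\[
\eta v_x=(\sigma-\bar P)+(\bar P-P)-Eu_x.
\]
By \eqref{eq:sigmab} and H\"older's inequality, $\|\sigma-\bar P\|_p\le sL\|\rho_0\|_1\|u_x\|_p$. Also $\|P-\bar P\|_p\le2\|P-b\|_p$. This proves \eqref{eq:vx}. Since $u_{xt}=v_x$, Gronwall's inequality gives \eqref{eq:ux}.
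\end{proof}

Because $\rho_t+v\rho_x=-\rho v_x$, the equation and the boundary condition for $n$ are equivalent to
\begin{equation}\label{eq:z}
z_t+vz_x=D\e^{-\kappa\rho}j_x+F,\qquad z_x(0,t)=z_x(L,t)=0,
\end{equation}
where
\[
j:=\e^{\kappa\rho}z_x,\qquad F:=\big[(\kappa\rho-1)v_x+r(1-\e^{\kappa\rho}z)\big]z.
\]
The next lemma treats $\rho$ and $z$ for a prescribed velocity. Its point is that the estimate for $z_x$ does not involve $\rho_x$.

\begin{lemma}\label{l:given}
Let $v\in L^\infty(0,T;H^2\cap H^1_0)$ and $V(t):=\int_0^t\|v_x\|_\infty\,{\rm d}t'$. Let $\rho_0,z_0\in H^1(I)$ be positive on $\bar I$. Then $\rho_t+(\rho v)_x=0$ and \eqref{eq:z} have unique solutions $\rho\in C([0,T];H^1)$ and $z\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$ with these data, and both are positive. With $\rho^*:=\sup\rho$, we have
\begin{gather}
\|\rho(t)\|_\infty\le\|\rho_0\|_\infty\e^{V(t)},\qquad
\|z(t)\|_\infty\le\|z_0\|_\infty\e^{rt+(1+\kappa\rho^*)V(t)},\label{eq:sup}\\
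\|\rho_x(t)\|_2\le\|\rho_0'\|_2+\int_0^t\Big(\frac32\|v_x\|_\infty\|\rho_x\|_2+\rho^*\|v_{xx}\|_2\Big){\rm d}t',\label{eq:rhox}\\
\ddt\int_I\e^{\kappa\rho}z_x^2\dx+D\int_I\e^{-\kappa\rho}j_x^2\dx
\le(1+\kappa\rho^*)\|v_x\|_\infty\int_I\e^{\kappa\rho}z_x^2\dx+\frac1D\int_I\e^{\kappa\rho}F^2\dx.\label{eq:zx}
\end{gather}
\end{lemma}

\begin{proof}
The field $v$ is Lipschitz in $x$ and vanishes at both ends, so its flow preserves $\bar I$. Along a trajectory $X$,
\begin{equation}\label{eq:char}
\rho(X(t),t)=\rho_0(X(0))\exp\Big(-\int_0^tv_x(X(t'),t')\,{\rm d}t'\Big).
\end{equation}
This gives positivity and the first bound in \eqref{eq:sup}. For smooth $v$ and $\rho_0$,
\[
\frac12\ddt\int_I\rho_x^2\dx=-\frac32\int_Iv_x\rho_x^2\dx-\int_I\rho\rho_xv_{xx}\dx.
\]
The $H^1$ regularity and \eqref{eq:rhox} follow by the usual approximation argument for linear transport equations.

Equation \eqref{eq:z} can be written as $z_t-Dz_{xx}=az_x+F$, where $a=\alpha\rho_x-v\in L^\infty(0,T;L^2)$. For every $\varepsilon>0$,
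\[
\|az_x\|_2\le\|a\|_2\|z_x\|_\infty\le\varepsilon\|z_{xx}\|_2+C_\varepsilon\|z_x\|_2.
\]
Hence maximal $L^2$ regularity for the heat equation gives a unique solution, which exists as long as it stays bounded. The comparison principle holds, as one sees by testing with positive parts. Comparison with functions of $t$ alone gives positivity and the second bound in \eqref{eq:sup}. So the solution exists on $[0,T]$.

Finally, since $j=0$ at both ends, \eqref{eq:z} gives
\begin{align*}
\ddt\int_I\e^{\kappa\rho}z_x^2\dx
&=\kappa\int_I\rho_t\e^{-\kappa\rho}j^2\dx-2\int_Ij_xz_t\dx\\
&=\kappa\int_I\rho_t\e^{-\kappa\rho}j^2\dx+\int_Iv\e^{-\kappa\rho}(j^2)_x\dx
-2D\int_I\e^{-\kappa\rho}j_x^2\dx-2\int_Ij_xF\dx\\
&=-\int_I(1+\kappa\rho)v_x\e^{\kappa\rho}z_x^2\dx-2D\int_I\e^{-\kappa\rho}j_x^2\dx-2\int_Ij_xF\dx.
\end{align*}
The first equality is justified by mollifying $z$ in time, because $\rho_t\in L^\infty(0,T;L^2)$ and $z_x\in L^2(0,T;H^1)$. Young's inequality now yields \eqref{eq:zx}.
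\end{proof}

\noindent{\bf Proof of Lemma \ref{l:local}.}
{\it Step 1: Local existence and uniqueness.} Let $z_0=n_0\e^{-\kappa\rho_0}$ and
\[
\|\rho_0\|_{H^1}+\|z_0\|_{H^1}+\|u_0\|_{H^2}\le M_0.
\]
Let $\mathcal K$ be the closed ball of radius $N$ in $L^\infty(0,T;H^2\cap H^1_0)$. It is complete for the metric of $L^\infty(0,T;H^1)$. For $v\in\mathcal K$, take $\rho$ and $z$ from Lemma \ref{l:given}, let $u=u_0+\int_0^tv\,{\rm d}t'$, and define
\[
\Phi(v):=\mathcal V\big(f(\e^{\kappa\rho}z)g(\rho),\rho,u\big).
\]
If $(1+N^2)T\le1$, then \eqref{eq:sup}--\eqref{eq:zx} bound $\rho$ and $z$ in $L^\infty(0,T;H^1)$ in terms of $M_0$ alone. The same holds for $u$ in $L^\infty(0,T;H^2)$. It also holds for $z$ in $L^2(0,T;H^2)$, because $z_{xx}=\e^{-\kappa\rho}j_x-\kappa\rho_xz_x$ and $\|z_x\|_\infty\le\|j_x\|_1$. We can therefore fix $N=N(M_0)$ so that $\Phi(\mathcal K)\subset\mathcal K$.

Let $v_1,v_2\in\mathcal K$, and mark differences of the corresponding functions by a tilde. Then
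\begin{align*}
\tilde\rho_t+(v_1\tilde\rho)_x&=-(\rho_2\tilde v)_x,\\
\tilde z_t-D\tilde z_{xx}&=(\alpha\rho_{1x}-v_1)\tilde z_x+(\alpha\tilde\rho_x-\tilde v)z_{2x}+\tilde F,
\end{align*}
where $|\tilde F|\le C(|\tilde\rho|+|\tilde z|+|\tilde v_x|)$. We test these equations with $\tilde\rho$ and $\tilde z$. The two terms containing derivatives of the matrix density satisfy
\begin{align*}
\Big|\int_I\rho_{1x}\tilde z_x\tilde z\dx\Big|&\le C\|\tilde z_x\|_2\|\tilde z\|_\infty\le\varepsilon\|\tilde z_x\|_2^2+C_\varepsilon\|\tilde z\|_2^2,\\
\Big|\int_I\tilde\rho_xz_{2x}\tilde z\dx\Big|&=\Big|\int_I\tilde\rho\,(z_{2x}\tilde z)_x\dx\Big|\le C\|\tilde\rho\|_2\|z_2\|_{H^2}\|\tilde z\|_{H^1}.
\end{align*}
Hence $y=\|\tilde\rho\|_2^2+\|\tilde z\|_2^2$ satisfies
\[
y'\le C\big(1+\|z_2\|_{H^2}^2\big)y+C\|\tilde v\|_{H^1}^2,\qquad y(0)=0.
\]
By \eqref{eq:sigma}, the first inequality in \eqref{eq:sigmab} applied to differences, and Gronwall's inequality,
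\[
\|\Phi(v_1)-\Phi(v_2)\|_{H^1}\le C\big(\|\tilde\rho\|_2+\|\tilde z\|_2+\|\tilde u\|_{H^1}\big)
\le C\sqrt T\,\|\tilde v\|_{L^\infty(0,T;H^1)}.
\]
So $\Phi$ is a contraction for some $T=T(M_0)>0$. Its fixed point lies in $C([0,T];H^2)$, since $\rho,z\in C([0,T];H^1)$ and $u\in C([0,T];H^2)$. It therefore gives a solution. The same difference estimate proves uniqueness.

{\it Step 2: Continuation.} Suppose that $\Tm<\infty$ and that $\rho$ is bounded. By \eqref{eq:H} and \eqref{eq:mass}, $\|P\|_1$ is bounded. By Lemma \ref{l:basic}, so is $\|v_x\|_1$. From \eqref{eq:z} we obtain
\begin{align*}
\ddt\int_I\e^{\kappa\rho}z^2\dx+2D\int_I\e^{\kappa\rho}z_x^2\dx
&=\int_I\big[(\kappa\rho-1)v_x+2r(1-n)\big]\e^{\kappa\rho}z^2\dx\\
&\le C\|z\|_\infty^2\le D\|z_x\|_2^2+C\|z\|_1^2.
\end{align*}
Since $z\le n$, the last term is bounded. Thus $\|z\|_\infty$, and with it $\|P\|_\infty$, belongs to $L^2(0,\Tm)$. Lemma \ref{l:basic} gives $\|v_x\|_\infty\in L^2(0,\Tm)$. Now \eqref{eq:sup} shows that $z$ is bounded, so that $F\in L^2(I\times(0,\Tm))$, and \eqref{eq:zx} shows that $\|z\|_{H^1}$ is bounded. Moreover,
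\[
\eta v_{xx}=s\rho u-Eu_{xx}-P_x,\qquad |P_x|\le C(|\rho_x|+|z_x|),
\]
and hence $\|v_{xx}\|_2\le C(1+\|\rho_x\|_2+\|u_{xx}\|_2)$. By \eqref{eq:rhox}, $u_{xxt}=v_{xx}$ and Gronwall's inequality, $\|\rho_x\|_2+\|u_{xx}\|_2$ is bounded. The existence time in Step 1 depends only on $M_0$, so the solution extends beyond $\Tm$. This is a contradiction.\hfill$\Box$

\section{Global existence versus finite time blow-up in one dimension}

In this section we write
\[
R(t):=\|\rho(t)\|_\infty,\qquad R^*(t):=\max_{0\le t'\le t}R(t').
\]
By \eqref{eq:char}, $R$ is locally Lipschitz on $[0,\Tm)$ and
\begin{equation}\label{eq:Rup}
R'\le R\|v_x\|_\infty\quad\text{almost everywhere}.
\end{equation}

\subsection{Global existence}

\begin{lemma}\label{l:osgood}
Let $f$ be bounded and $\Gamma(1)=\infty$. Then, for every $T>0$, $R$ is bounded on $[0,\min\{T,\Tm\})$.
\end{lemma}

\begin{proof}
Since $g$ is nondecreasing, $\|P(t')\|_\infty\le Cg(R^*(t))$ for $t'\le t$, and $g(R^*(t))\ge g(R(0))>0$. Lemma \ref{l:basic} with $p=\infty$ and $b=0$ gives
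\[
\|v_x(t)\|_\infty\le C_1g(R^*(t)),\qquad\forall\,t<\min\{T,\Tm\},
\]
where $C_1$ depends on $T$ and the data. By \eqref{eq:Rup},
\[
R^*(t)\le y(t):=R(0)+C_1\int_0^tR^*g(R^*)\,{\rm d}t'.
\]
Then $y'\le C_1yg(y)$, and so
\[
\int_{R(0)}^{y(t)}\frac{{\rm d}\xi}{\xi g(\xi)}\le C_1T.
\]
As $\Gamma(1)=\infty$, this bounds $y$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:global}.}
If $\Tm$ were finite, Lemma \ref{l:osgood} with $T=\Tm$ would contradict Lemma \ref{l:local}.\hfill$\Box$

\subsection{Blow-up phenomenon}

In this subsection $\alpha=0$. Let $S(t)$ be the semigroup generated by $D\partial_x^2$ with Neumann conditions. For $\varphi\in H^1_0(I)$, odd periodic extension gives
\[
\|S(t)\varphi_x\|_\infty\le(\pi Dt)^{-1/2}\|\varphi\|_\infty.
\]
Since $nv\in H^1_0(I)$, Duhamel's formula yields
\begin{equation}\label{eq:duh}
\|n(t)-S(t)n_0\|_\infty\le\int_0^t\Big(\frac{\|nv\|_\infty}{\sqrt{\pi D(t-t')}}+r\|n(1-n)\|_\infty\Big){\rm d}t'.
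\end{equation}

The velocity is controlled by $\|P\|_1$, and therefore by the mass of the matrix. This keeps the cell density within fixed bounds for a time which does not depend on the height of $\rho_0$.

\begin{lemma}\label{l:freeze}
For every $M\ge1$ there are $t_0\in(0,1]$ and $C>0$ such that \eqref{eq:M} implies
\[
\frac1{2M}\le n\le2M,\qquad |v|+|\sigma|\le C\qquad\text{on }\bar I\times[0,\min\{t_0,\Tm\}).
\]
\end{lemma}

\begin{proof}
Let $t_1\in(0,\min\{1,\Tm\}]$ be maximal such that $\frac1{2M}\le n\le2M$ on $\bar I\times[0,t_1)$. On $[0,t_1)$, \eqref{eq:H} and \eqref{eq:mass} give
\[
\|P\|_1\le C_0^2(1+2M)(L+M).
\]
By Lemma \ref{l:basic} with $p=1$, the norms $\|u_x\|_1$ and $\|v_x\|_1$ are bounded there in terms of $M$. So are $\|v\|_\infty\le\|v_x\|_1$ and, by \eqref{eq:sigmab}, $\|\sigma\|_\infty$. Then \eqref{eq:duh} gives
\[
\|n(t)-S(t)n_0\|_\infty\le C_1\sqrt t,\qquad\forall\,t\in[0,t_1),
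\]
with $C_1=C_1(M)$. Choose $t_0\in(0,1]$ with $C_1\sqrt{t_0}\le\frac1{4M}$. Since $\frac1M\le S(t)n_0\le M$, we obtain $\frac3{4M}\le n\le\frac54M$ for $t<\min\{t_0,t_1\}$. By continuity and the maximality of $t_1$, it follows that $t_1\ge\min\{t_0,\Tm\}$.
\end{proof}

We next derive a differential inequality for $R$. The elastic stress at a point depends on the whole past of the traction, so we must keep track of $R^*$ as well.

\begin{lemma}\label{l:odi}
Let $\Gamma(1)<\infty$ and $M\ge1$. There are $t_*\in(0,t_0]$ and $K_0,c,C>0$ such that \eqref{eq:M} and $R(0)\ge K_0$ imply
\begin{equation}\label{eq:odi}
cRg(R)\le R'\le CRg(R)\qquad\text{almost everywhere in }(0,\min\{t_*,\Tm\}).
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: Compression at a maximum point.} Let $f_*>0$ be the minimum of $f$ on $[\frac1{2M},2M]$, and let $t<\min\{t_0,\Tm\}$. By Lemma \ref{l:freeze} and \eqref{eq:ux},
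\begin{equation}\label{eq:mem}
\|P(t)\|_\infty\le C_1g(R(t)),\qquad \|u_x(t)\|_\infty\le C_1\big(1+t\,g(R^*(t))\big).
\end{equation}
Here and below, the constants $C_i$ depend only on $M$. If $\rho(x,t)=R(t)$, then \eqref{eq:sigma} gives
\[
-\eta v_x(x,t)=P+Eu_x-\sigma\ge f_*g(R(t))-C_2t\,g(R^*(t))-C_2.
\]
Fix $t_*\in(0,t_0]$ with $C_2t_*\le f_*/8$. Since $\Gamma(1)<\infty$ and $g$ is nondecreasing, $g(\xi)\to\infty$ as $\xi\to\infty$. So we can fix $K_0$ with $f_*g(K_0/2)\ge4C_2$.

Suppose that $t<\min\{t_*,\Tm\}$ and
\begin{equation}\label{eq:boot}
R(t)>K_0/2,\qquad g(R^*(t))<2g(R(t)).
\end{equation}
Then $-\eta v_x(x,t)\ge\frac12f_*g(R(t))$. We follow the trajectory through $(x,t)$ and use \eqref{eq:char} and the continuity of $v_x$. This gives
\begin{equation}\label{eq:dini}
\liminf_{h\downarrow0}\frac{R(t+h)-R(t)}h\ge\frac{f_*}{2\eta}R(t)g(R(t)).
\end{equation}

{\it Step 2: Propagation of \eqref{eq:boot}.} Let $R(0)\ge K_0$. Then \eqref{eq:boot} holds near $t=0$. Let $[0,t_2)$ be the largest subinterval of $[0,\min\{t_*,\Tm\})$ on which it holds. By \eqref{eq:dini}, $R$ increases there, so $R^*=R\ge K_0$. If $t_2<\min\{t_*,\Tm\}$, then also $R^*(t_2)=R(t_2)\ge K_0$, and \eqref{eq:boot} holds near $t_2$. This is impossible, so $t_2=\min\{t_*,\Tm\}$.

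The lower bound in \eqref{eq:odi} now follows from \eqref{eq:dini}. Since $R^*=R\ge K_0$, \eqref{eq:vx} and \eqref{eq:mem} give $\|v_x\|_\infty\le Cg(R)$. The upper bound then follows from \eqref{eq:Rup}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:blow}.}
Take $t_*,K_0,c,C$ from Lemma \ref{l:odi}, and choose $K\ge K_0$ with $\Gamma(K)<ct_*$. If $R(0)\ge K$, then \eqref{eq:odi} says that
\begin{equation}\label{eq:Gamma}
c\le-\ddt\Gamma(R(t))\le C\qquad\text{almost everywhere in }(0,\min\{t_*,\Tm\}).
\end{equation}
Since $\Gamma>0$, we get $c\min\{t_*,\Tm\}\le\Gamma(K)<ct_*$. Hence $\Tm<t_*$, and Lemma \ref{l:freeze} gives the bounds for $n$ and $u_t$. As $R$ is increasing, Lemma \ref{l:local} shows that $\Gamma(R(t))\to0$ as $t\to\Tm$. Integrating \eqref{eq:Gamma} over $(t,\Tm)$ gives \eqref{eq:rate}.\hfill$\Box$

\medskip
For Theorem \ref{t:small} we must control $n$ and $\sigma$ over a long time. Smallness of $\rho_0-1$ in $L^1$ is enough for this, however large $\rho$ becomes.

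\begin{lemma}\label{l:L1}
Let $g(\rho)=\rho$ and $T>0$. There are $\delta_0,C>0$ such that, if $n_0\equiv1$, $u_0\equiv0$ and $\|\rho_0-1\|_1\le\delta\le\delta_0$, then
\[
|f(n)-f(1)|+|\sigma-f(1)|\le C\delta\qquad\text{on }\bar I\times[0,\min\{T,\Tm\}).
\]
\end{lemma}

\begin{proof}
Let $W:=\|n-1\|_\infty+\|\rho-1\|_1+\|u_x\|_1$ and $\delta_0\le\frac14$. As long as $W\le\frac12$, we have
\[
\|P-f(1)\|_1\le\|f(n)(\rho-1)\|_1+\|f(n)-f(1)\|_1\le CW.
\]
By \eqref{eq:vx} with $p=1$ and $b=f(1)$, and by \eqref{eq:sigmab},
\begin{equation}\label{eq:W}
\|v\|_\infty\le\|v_x\|_1\le CW,\qquad\|\sigma-f(1)\|_\infty\le CW.
\end{equation}
The identity $(\rho-1)_t+((\rho-1)v)_x=-v_x$ gives $\ddt\|\rho-1\|_1\le\|v_x\|_1$. Also $\ddt\|u_x\|_1\le\|v_x\|_1$. Together with \eqref{eq:duh}, this yields
\[
W(t)\le\delta+C\int_0^t\big(1+(t-t')^{-1/2}\big)W(t')\,{\rm d}t'.
\]
By the singular Gronwall inequality \cite[Lemma 7.1.1]{Henry}, $W\le C_1\delta$ for $t<T$ as long as $W\le\frac12$, with $C_1=C_1(T)$. If $C_1\delta_0\le\frac14$, this bound persists on $[0,\min\{T,\Tm\})$ by continuity. The claim now follows from \eqref{eq:W}.
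\end{proof}

\noindent{\bf Proof of Theorem \ref{t:small}.}
Let
\[
H(h):=f(1)\big(A\e^h-1-qh\big).
\]
If $q\le1$, then $H(h)\ge f(1)(A-1)\e^h$ for $h\ge0$. If $q>1$, the minimum of $H$ on $\R$ is $f(1)\big(q-1-q\ln(q/A)\big)$, which is positive because $A>A_*$. In both cases there is $c_1>0$ with $H(h)\ge c_1\e^h$ for all $h\ge0$. Set
\[
T:=2\eta\int_0^\infty\frac{{\rm d}h}{H(h)}<\infty,
\]
and suppose that $\Tm>T$.

The map $(n,\rho,u)(x,t)\mapsto(n,\rho,-u)(L-x,t)$ preserves \eqref{eq:main} and the data. By uniqueness, $u(L/2,t)=0$, so $x=L/2$ is a trajectory. Let $h(t):=-u_x(L/2,t)$. Then $h(0)=0$, and \eqref{eq:char} gives $\rho(L/2,t)=\rho_0(L/2)\e^{h(t)}\ge A\e^{h(t)}$. By \eqref{eq:sigma} and Lemma \ref{l:L1}, whenever $t<T$ and $h(t)\ge0$,
\[
\eta h'=f(n)\rho-Eh-\sigma\ge H(h)-C\delta(A\e^h+1)\ge\frac12H(h),
\]
provided that $\delta\le\delta_0$ and $C\delta(A+1)\le c_1/2$. Hence $h$ increases on $[0,T]$, and
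\[
T\le2\eta\int_0^{h(T)}\frac{{\rm d}h}{H(h)}<T.
\]
This contradiction shows that $\Tm\le T$.\hfill$\Box$

\section{Finite time blow-up in the case of $\alpha>0$}

When $\alpha>0$, the cells feel $\nabla\rho$, and the proof of Lemma \ref{l:freeze} no longer applies. We use instead that compression of the matrix lowers the energy of the cells which sit on it.

Throughout this section, the hypotheses of Theorem \ref{t:hapto} on $\alpha,P,d,r,s$ are in force, and $(n,\rho,u)$ is a solution on $[0,T)$ with $\|n_0\|_1\le M$ and $\|\rho_0\|_1\le M$. Constants may depend on $M$, but not otherwise on the solution. As in \eqref{eq:mass},
\begin{equation}\label{eq:mass2}
\|\rho\|_1\le M,\qquad\|n\|_1\le\max\{M,|\Omega|\}.
\end{equation}
We also have
\begin{equation}\label{eq:sub}
s\|\rho u\|_{H^{-1}}\le C\|\nabla u\|_2.
\end{equation}
This is trivial for $d\ge2$, where $s=0$. For $d=1$ it follows from $\|\rho u\|_1\le M\|u\|_\infty$ and $H^1_0\subset L^\infty$.

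The two mass bounds prevent the traction from being both large and nearly constant. A large traction therefore forces a large deformation.

\begin{lemma}\label{l:coerc}
There is $C>0$ such that, on $[0,T)$,
\begin{gather}
\int_\Omega n\rho\dx\le C\|n\rho\|_2^{2/3},\label{eq:Y}\\
\|n\rho\|_2^2\le C\big(\|\nabla v\|_2^2+\|\nabla u\|_2^2+1\big).\label{eq:coerc}
\end{gather}
\end{lemma}

\begin{proof}
By H\"older's inequality,
\[
\int_\Omega n\rho\dx\le\Big(\int_\Omega(n\rho)^2\dx\Big)^{1/3}\Big(\int_\Omega\sqrt{n\rho}\dx\Big)^{2/3}
\le\|n\rho\|_2^{2/3}\big(\|n\|_1\|\rho\|_1\big)^{1/3}.
\]
With \eqref{eq:mass2}, this proves \eqref{eq:Y}. We next use Ne\v cas' inequality \cite[Chapter I, Section 2]{GR86}: on a bounded connected Lipschitz domain, $\|h-\bar h\|_2\le C\|\nabla h\|_{H^{-1}}$ for all $h\in L^2$. By the force balance and \eqref{eq:sub},
\[
\|n\rho-\overline{n\rho}\|_2\le C\|\nabla(n\rho)\|_{H^{-1}}\le C\big(\|\nabla v\|_2+\|\nabla u\|_2\big).
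\]
Together with \eqref{eq:Y}, this gives
\[
\|n\rho\|_2\le C\big(\|\nabla v\|_2+\|\nabla u\|_2+\|n\rho\|_2^{2/3}\big).
\]
Young's inequality yields \eqref{eq:coerc}.
\end{proof}

Let $\ell:=\ln z=\ln n-\kappa\rho$ and
\[
\mathcal D:=D\int_\Omega n|\nabla\ell|^2\dx+r\int_\Omega n(n-1)(1+\ln n)\dx.
\]

\begin{lemma}\label{l:absorb}
For all $B,\varepsilon>0$ there is $C>0$ such that, on $[0,T)$,
\[
B\|n\|_2^2\le\varepsilon\|n\rho\|_2^2+\mathcal D+C.
\]
\end{lemma}

\begin{proof}
If $r>0$, the function $B\xi^2-r\xi(\xi-1)(1+\ln\xi)$ is bounded above on $(0,\infty)$, and the claim follows. If $r=0$, then $d=1$. Let $b:=\sqrt{B/\varepsilon}$. Splitting $I$ into $\{\rho>b\}$ and $\{\rho\le b\}$ gives
\[
B\|n\|_2^2\le\varepsilon\|n\rho\|_2^2+B\e^{\kappa b}\|n\|_1\|z\|_\infty.
\]
Since $z\le n$ and $z_x=z\ell_x$,
\[
\|z\|_\infty\le\frac1L\|n\|_1+\|n\|_1^{1/2}\Big(\int_In\ell_x^2\dx\Big)^{1/2}.
\]
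We conclude by \eqref{eq:mass2} and Young's inequality.
\end{proof}

We can now prove a cubic differential inequality for $\mathcal F(t):=\mathcal F(n(t),\rho(t),u(t))$.

\begin{lemma}\label{l:cubic}
The function $\mathcal F$ is locally absolutely continuous on $[0,T)$. There are $c_*,C_*>0$ such that
\[
\mathcal F'\le-c_*|\mathcal F|^3+C_*\qquad\text{almost everywhere in }\{t:\mathcal F(t)\le0\}.
\]
\end{lemma}

\begin{proof}
{\it Step 1: The energy identity.} On compact time intervals, $n$ and $\rho$ are bounded, bounded away from zero, and belong to $H^1$ in space and time. So $\mathcal F$ is locally absolutely continuous, and
\[
\ddt\int_\Omega n\ell\dx=\int_\Omega n_t(\ell+1)\dx-\kappa\int_\Omega n\rho_t\dx.
\]
Since $D\nabla n-\alpha n\nabla\rho=Dn\nabla\ell$ and $v=0$ on $\partial\Omega$,
\begin{align*}
\int_\Omega n_t(\ell+1)\dx&=-\mathcal D-\int_\Omega n\nabla\cdot v\dx-\kappa\int_\Omega nv\cdot\nabla\rho\dx+\kappa r\int_\Omega n(n-1)\rho\dx,\\
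-\kappa\int_\Omega n\rho_t\dx&=\kappa\int_\Omega nv\cdot\nabla\rho\dx+\kappa\int_\Omega n\rho\,\nabla\cdot v\dx.
\end{align*}
The terms containing $\nabla\rho$ cancel. Hence
\begin{equation}\label{eq:F}
\mathcal F'=-\mathcal D+\kappa\int_\Omega n\rho\,\nabla\cdot v\dx-\int_\Omega n\nabla\cdot v\dx
+\kappa r\int_\Omega n(n-1)\rho\dx+2\int_\Omega\nabla u:\nabla v\dx.
\end{equation}

{\it Step 2: The work done by the traction.} We test the force balance with $v$. We use \eqref{eq:sub} and Korn's inequality $\|e(v)\|_2^2\ge\frac12\|\nabla v\|_2^2$ for $v\in H^1_0$. This gives
\[
\tau\int_\Omega n\rho\,\nabla\cdot v\dx\le-\frac{\mu_1}2\|\nabla v\|_2^2+C\|\nabla u\|_2\|\nabla v\|_2.
\]
We insert this into \eqref{eq:F}. As $\kappa>0$, Young's inequality gives $c_1>0$ with
\[
\mathcal F'\le-\mathcal D-c_1\|\nabla v\|_2^2+C\big(\|\nabla u\|_2^2+\|n\|_2^2\big)+\kappa r\|n\|_2\|n\rho\|_2.
\]
By \eqref{eq:coerc} and Young's inequality, there is $c_2>0$ with
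\[
\mathcal F'\le-\mathcal D-3c_2\|n\rho\|_2^2+C\big(\|\nabla u\|_2^2+\|n\|_2^2+1\big).
\]
Lemma \ref{l:absorb} with $\varepsilon=c_2$ then yields
\begin{equation}\label{eq:F2}
\mathcal F'\le-2c_2\|n\rho\|_2^2+C\big(\|\nabla u\|_2^2+1\big).
\end{equation}

{\it Step 3: Closing the inequality.} Suppose that $\mathcal F(t)\le0$. Since $\xi\ln\xi\ge-1$, \eqref{eq:Y} gives
\begin{equation}\label{eq:F3}
|\mathcal F|+\|\nabla u\|_2^2=\kappa\int_\Omega n\rho\dx-\int_\Omega n\ln n\dx\le C\big(\|n\rho\|_2^{2/3}+1\big).
\end{equation}
We use this bound for $\|\nabla u\|_2^2$ in \eqref{eq:F2} and obtain $\mathcal F'\le-c_2\|n\rho\|_2^2+C$. By \eqref{eq:F3} again, $|\mathcal F|^3\le C(\|n\rho\|_2^2+1)$. The claim follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:hapto}.}
Let $K:=(2C_*/c_*)^{1/3}$ and $y:=-\mathcal F$. If $y(0)\ge K$, then Lemma \ref{l:cubic} shows that $y\ge K$ on $[0,T)$ and that $y'\ge\frac12c_*y^3$ almost everywhere. Hence
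\[
0<y(t)^{-2}\le y(0)^{-2}-c_*t,\qquad\forall\,t\in[0,T),
\]
and so $T\le c_*^{-1}y(0)^{-2}$.

For the last assertion, let $1\le p<2$ and $\frac d2<a<\frac dp$. Fix $x_0\in\Omega$ and a nonzero function $0\le\varphi\in C_c^\infty(\R^d)$. For small $h>0$, put
\[
\varphi_h(x):=h^{-a}\varphi\Big(\frac{x-x_0}h\Big).
\]
Then $\|\varphi_h\|_p\to0$ as $h\to0$. In particular, the masses of $n_0+\varphi_h$ and $\rho_0+\varphi_h$ stay below a fixed $M$. Moreover,
\[
\mathcal F(n_0+\varphi_h,\rho_0+\varphi_h,u_0)\le C+Ch^{d-a}|\ln h|-\kappa h^{d-2a}\|\varphi\|_{L^2(\R^d)}^2,
\]
where $C$ depends on the given data but not on $h$. Since $\frac d2<a<d$, the right-hand side tends to $-\infty$ as $h\to0$.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{FT02} A. Friedman and J. I. Tello, Stability of solutions of chemotaxis equations in reinforced random walks, {\it J. Math. Anal. Appl.} {\bf 272} (2002) 138--163.

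\bibitem{GR86} V. Girault and P.-A. Raviart, {\it Finite Element Methods for Navier--Stokes Equations} (Springer, Berlin, 1986).

\bibitem{Henry} D. Henry, {\it Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Mathematics 840 (Springer, Berlin, 1981).

\bibitem{Lions98} P.-L. Lions, {\it Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models} (Oxford University Press, 1998).

\bibitem{MM88} P. K. Maini and J. D. Murray, A nonlinear analysis of a mechanical model for biological pattern formation, {\it SIAM J. Appl. Math.} {\bf 48} (1988) 1064--1072.

\bibitem{MLVM96} D. Manoussaki, S. R. Lubkin, R. B. Vernon and J. D. Murray, A mechanical model for the formation of vascular networks in vitro, {\it Acta Biotheor.} {\bf 44} (1996) 271--282.

\bibitem{Murray} J. D. Murray, {\it Mathematical Biology II: Spatial Models and Biomedical Applications}, 3rd edn. (Springer, New York, 2003).

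\bibitem{MO84} J. D. Murray and G. F. Oster, Cell traction models for generating pattern and form in morphogenesis, {\it J. Math. Biol.} {\bf 19} (1984) 265--279.

\bibitem{MOH83} J. D. Murray, G. F. Oster and A. K. Harris, A mechanical model for mesenchymal morphogenesis, {\it J. Math. Biol.} {\bf 17} (1983) 125--129.

\bibitem{OMH83} G. F. Oster, J. D. Murray and A. K. Harris, Mechanical aspects of mesenchymal morphogenesis, {\it J. Embryol. Exp. Morphol.} {\bf 78} (1983) 83--125.

\bibitem{PMMHO86} A. S. Perelson, P. K. Maini, J. D. Murray, J. M. Hyman and G. F. Oster, Nonlinear pattern selection in a mechanical model for morphogenesis, {\it J. Math. Biol.} {\bf 24} (1986) 525--541.

\bibitem{TW21} Y. Tao and M. Winkler, Taxis-driven formation of singular hotspots in a May--Nowak type model for virus infection, {\it SIAM J. Math. Anal.} {\bf 53} (2021) 1411--1433.

\bibitem{TM92} R. T. Tranquillo and J. D. Murray, Continuum model of fibroblast-driven wound contraction: inflammation-mediation, {\it J. Theoret. Biol.} {\bf 158} (1992) 135--172.

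\bibitem{VCGL21} C. Villa, M. A. J. Chaplain, A. Gerisch and T. Lorenzi, Mechanical models of pattern and form in biological tissues: the role of stress-strain constitutive equations, {\it Bull. Math. Biol.} {\bf 83} (2021) 80; arXiv:2009.10953.

\bibitem{WW25} J. Wang and M. Wang, Global boundedness and finite time blow-up of solutions for a quasilinear chemotaxis-May-Nowak model, arXiv preprint (2025).

\bibitem{Win13} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system, {\it J. Math. Pures Appl.} {\bf 100} (2013) 748--767.

\bibitem{XZ10} C. Xie and X. Zheng, Analysis and simulations of a viscoelastic model of angiogenesis, arXiv:1010.3192 (2010).

\end{thebibliography}
\end{document}
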